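# A short proof of the Pawelec–Urbański theorem on long hitting times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pawelec and Urbański proved that $\limsup_{r\to0}\tau_{B(y,r)}(x)\,\mu(B(y,r))=\infty$ for every $y$ and almost every $x$ when $\mu$ is a Gibbs state of an expanding map. We give a short proof from ergodicity and bounded distortion. It uses no Markov partition, no mixing estimate and no thin annuli theorem. A separate argument removes their standing assumption that the map is Lipschitz.

## 1. Introduction

Let $T$ preserve a Borel probability measure $\mu$ on a metric space $(X,\rho)$, and fix $y\in X$. Balls are open. We write
$$B_r=B(y,r),\qquad F(r)=\mu(B_r),\qquad \tau_r(x)=\inf\{n\ge1:T^nx\in B_r\}.$$
The map $T$ is *distance expanding* if there is $\lambda>1$ such that $\rho(Tx,Tx')\ge\lambda\rho(x,x')$ whenever $\rho(x,x')$ is small enough.

**Theorem 1** (Pawelec–Urbański [PU, Theorem 2]). *Let $X$ be an infinite compact metric space. Let $T:X\to X$ be Lipschitz, open, topologically transitive and distance expanding, and let $\mu$ be the equilibrium state of a Hölder potential $f$. Then, for every $y\in X$,*
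$$\limsup_{r\to0}\tau_r(x)F(r)=\infty\quad\text{for $\mu$-a.e. }x.\tag{1}$$

Lipschitz continuity is a standing assumption of [PU, §2], made in its first sentence. That $X$ is infinite is implicit there: a finite $X$ is a single periodic orbit, for which (1) fails.

### Previous work

The proof in [PU] has three parts.

1. Balls are approximated by unions of cells of a Markov partition. This uses the thin annuli lemma of Pawelec, Urbański and Zdunik [PUZ, Lemma 3.6], which is stated for almost every centre in $\mathbb R^d$.
2. A recursion bounds from below the probability of avoiding such a union.
3. Many widely separated radii are combined, using exponential $\psi$-mixing, to obtain full measure.

I know of no other proof of the full statement. Part 3 can be replaced by the zero–one law of Kirsebom, Kunde and Persson [KKP1, Lemma 1 and §3.1], found independently by Kleinbock, Konstantoulas and Richter [KKR, §2.1]. This gives the simplest route I can assemble from the literature, and it still needs parts 1 and 2.

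Sharper results, such as exponential laws [PUZ, KKP2] and series criteria [KKR, HKKP], restrict the space, the centre or the targets. They do not cover Theorem 1.

### What is new

Sections 2 and 3 contain the whole proof of Theorem 1. Its new features are the following.

- **Part 1 disappears.** We use one inequality, (B) below, which holds for the balls themselves and follows directly from bounded distortion. Suitable radii are read off from the dyadic quantiles of $F$. This works at every centre of every metric space.
- **Part 2 takes a few lines.** The idea of a recursion comes from [PU]. We place the visit to the ball at time $0$, so that the rest of the event can be an arbitrary Borel set. No cells or orders of sets have to be tracked.

For part 3 we use the zero–one argument credited above, and include its proof.

Two supplements follow, neither of which is needed for Theorem 1. Section 4 recovers the theorems of [PU] on countable shifts and graph directed Markov systems. Section 5 proves that Theorem 1 remains true when $T$ is merely continuous, a case the argument of [PU] does not reach.

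## 2. A criterion for long hitting times

**Proposition 2.** *Let $\mu$ be ergodic and let $F(r)>0$ for all $r>0$. Suppose there are $K,\alpha>0$ and $\lambda>1$ such that, for all $r>0$, all integers $g\ge1$ and all Borel sets $E$,*
$$F(r)\le Kr^\alpha,\tag{A}$$
$$\mu(B_r\cap T^{-g}E)\le K\,F(r+K\lambda^{-g})\,\mu(E).\tag{B}$$
*Then (1) holds.*

*Proof.* **Step 1: a zero–one law.** Put $H=\limsup_{r\to0}\tau_rF(r)$. Both factors are left-continuous in $r$, so rational radii suffice and $H$ is measurable. Since $\tau_r\le1+\tau_r\circ T$ and $F(r)\to0$, we have $H\le H\circ T$. By invariance and ergodicity, $H$ is constant almost everywhere.

Suppose (1) fails. Then this constant is less than some integer $M$, and hence
$$\mu\big(\tau_r>M/F(r)\big)\to0\qquad(r\to0).\tag{2}$$

**Step 2: a lower bound for the tail.** Fix $r$ and $g$ with $q:=KF(r+K\lambda^{-g})\le1$. Put $u_n=\mu(\tau_r>n)$, so that $u_n=1$ for $n\le0$. For $n\ge0$ we have $\{\tau_r>n+1\}=T^{-1}(\{\tau_r>n\}\setminus B_r)$, which gives the classical identity
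$$u_n-u_{n+1}=\mu(B_r\cap\{\tau_r>n\}).$$
In particular $u_{n-g}\le v_n:=u_n+gF(r)$. Since $\{\tau_r>n\}\subset T^{-g}\{\tau_r>n-g\}$, the identity and (B) give
$$v_n-v_{n+1}\le q\,u_{n-g}\le q\,v_n .$$
As $v_0\ge1$, it follows that
$$\mu(\tau_r>n)\ge(1-q)^n-gF(r).\tag{3}$$

**Step 3: the radii.** For $k\ge1$ let $r_k=\sup\{r:F(r)\le2^{-k}\}$. Left-continuity gives $F(r_k)\le2^{-k}$, positivity of $F$ gives $r_k\downarrow0$, and (A) gives $r_k\ge(2^{-k}/K)^{1/\alpha}$. Therefore
$$r_k-r_{k+1}>K\lambda^{-k^2}\quad\text{for infinitely many }k,$$
since otherwise summation would give $r_k=O(\lambda^{-k^2})$.

For such $k$, take $g=k^2$ and $r=r_k-K\lambda^{-g}>r_{k+1}$. Then $2^{-k-1}<F(r)\le2^{-k}$ and $q\le K2^{-k}$. For large $k$, (3) with $n=2^{k+1}M$ yields
$$\mu\big(\tau_r>M/F(r)\big)\ge(1-K2^{-k})^{2^{k+1}M}-k^22^{-k}.$$
The right side tends to $e^{-2KM}>0$, contradicting (2). ∎

Step 3 is a relative of Borel's growth lemma in value distribution theory.

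## 3. Proof of Theorem 1

We use two textbook facts about a continuous, open, transitive, distance expanding map of a compact space [PrU, Chapters 4 and 5]. Neither requires $T$ to be Lipschitz.

**Inverse branches.** There are $\delta\in(0,1]$ and $\lambda>1$ with the following properties. The map $T$ is injective on balls of radius $\delta$. For each $z\in T^{-n}(x)$, composing local inverses of $T$ gives a $\lambda^{-n}$-Lipschitz inverse branch $\varphi:B(x,\delta)\to X$ of $T^n$ with $\varphi x=z$. The images of these finitely many branches partition $T^{-n}B(x,\delta)$ into open sets.

**The equilibrium state.** The measure $\mu$ is ergodic and has full support. There is a continuous function $h>0$ such that, with $P$ the pressure of $f$ and
$$p_n=\frac{h}{h\circ T^n}\exp\sum_{i=0}^{n-1}(f\circ T^i-P),\qquad \mathcal L^nu(x)=\sum_{T^nz=x}p_n(z)u(z),$$
we have $\int u\cdot(v\circ T^n)\,d\mu=\int(\mathcal L^nu)\,v\,d\mu$ for all bounded Borel functions $u,v$.

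The measure $\mu$ has no atoms. Indeed, an ergodic measure with an atom lives on a periodic orbit, whereas $\mu$ has infinite support.

Summing the Hölder estimates for $f$ along a branch $\varphi$ as above gives bounded distortion:
$$|\log p_n(\varphi x')-\log p_n(\varphi x)|\le\kappa(\rho(x,x')).\tag{4}$$
Here $\kappa$ is bounded, nondecreasing and independent of $n,x,\varphi$, and $\kappa(t)\to0$ as $t\to0$.

**Lemma 3.** *There is $K\ge1$ such that, for every Borel set $A$, every $n\ge1$ and every $x\in X$,*
$$\mathcal L^n1_A(x)\le K\mu\{z:\operatorname{dist}(z,A)<\lambda^{-n}\}.$$
*In particular, taking $A=\{z\}$ and $x=T^nz$,*
$$p_n(z)\le K\mu(B(z,\lambda^{-n})).\tag{5}$$

*Proof.* Compactness and full support give $\inf_x\mu(B(x,\delta))>0$. Let $z\in A\cap T^{-n}(x)$, and let $\varphi$ be the corresponding branch. By (4),
$$\mu(\varphi B(x,\delta))=\int_{B(x,\delta)}p_n\circ\varphi\,d\mu\ge p_n(z)/K$$
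with a uniform constant $K$. These sets $\varphi B(x,\delta)$ are disjoint and lie in the $\lambda^{-n}$-neighbourhood of $A$. Sum over $z$. ∎

*Proof of Theorem 1.* Integrating Lemma 3 over $E$, with $A=B_r$ and $n=g$, gives (B).

Condition (A) is standard, but we include the argument. Since $X$ is compact and $\mu$ has no atoms, (5) gives an $m$ with $p_m\le1/2$ everywhere. Hence $p_{mk}\le2^{-k}$. Let $\Lambda>1$ be a Lipschitz constant of $T$. If $r\le\delta\Lambda^{-mk}$, then $T^{mk}$ is injective on $B_r$, so
$$F(r)=\int\mathcal L^{mk}1_{B_r}\,d\mu\le2^{-k}.$$
This gives (A), after enlarging $K$. Proposition 2 now applies. ∎

## 4. Countable shifts and graph directed Markov systems

Let $(\Sigma,S)$ be a finitely irreducible subshift of finite type over a countable alphabet, other than a single periodic orbit. Let $\nu$ be the invariant Gibbs state of a summable Hölder potential. By [MU, Chapter 2], $\nu$ is ergodic and has full support.

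The Gibbs inequalities give $\nu[ww']\le C\nu[w]\nu[w']$ for all words $w,w'$. Open sets are disjoint unions of cylinders, so outer regularity gives
$$\nu([w]\cap S^{-|w|}E)\le C\nu[w]\,\nu(E)\qquad(E\text{ Borel}).\tag{6}$$

Let $\pi:\Sigma\to X$ satisfy $\operatorname{diam}\pi[w]\le C\lambda^{-|w|}$ for some $\lambda>1$, and suppose $T\circ\pi=\pi\circ S$ almost everywhere. Put $\mu=\nu\circ\pi^{-1}$. The cylinders of length $g$ that meet $\pi^{-1}B_r$ lie in $\pi^{-1}B_{r+C\lambda^{-g}}$. Summing (6) over them proves (B). Thus (1) holds at every $y\in\pi(\Sigma)$ at which (A) holds.

When $\pi$ is the coding map of a graph directed Markov system, this is [PU, Theorem 12], where (A) is a hypothesis. When $\pi$ is the identity, (A) is the standard exponential decay of cylinder measures, and we obtain [PU, Theorems 6 and 7]. The applications in [PU] to interval, rational and meromorphic maps are deduced from Theorem 12 by inducing. Those deductions are unchanged.

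## 5. Removing the Lipschitz assumption

Without Lipschitz continuity, (A) can fail. Give the full 2-shift the metric $2^{-4^n}$, where $n$ is the length of the common prefix of two sequences. The shift is distance expanding, but its measure of maximal entropy has $F(r)\asymp(\log(1/r))^{-1/2}$. Both [PU] and Section 2 use (A), so a different idea is needed.

**Theorem 4.** *Theorem 1 holds with "continuous" in place of "Lipschitz".*

The idea is that, as the ball shrinks, the hitting time grows by nearly independent increments. A sum of many such increments, each with small mean, cannot be both bounded and spread out. This is the classical reason why a bounded infinitely divisible random variable is constant [Fe, Chapter VI].

To make the increments small, we randomize the radius. Let $x$ have law $\mu$, and let $U_0,U_1,\dots$ be uniform on $[1,\lambda]$, all independent. Write $(\Omega,\mathbb P)$ for the product space, with the shift $\Theta(x,(U_j))=(Tx,(U_{j+1}))$.

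Call $j\ge0$ an *$R$-visit* if $\rho(T^jx,y)<RU_j$, and let $\sigma_R$ be the first $R$-visit. Then $\sigma_R$ is nonincreasing in $R$, and
$$\sigma_R\le\tau_R<\infty\ \text{ a.s.},\qquad \mathbb P(\sigma_R=j)\le F(\lambda R).\tag{7}$$

The next lemma says that $\sigma_R$ is nearly independent of what happens afterwards. See [Z] for related results on hitting times and positions.

**Lemma 5.** *As $R\to0$, uniformly over $I\subset\mathbb N_0$ and Borel $E\subset\Omega$,*
$$\mathbb P(\sigma_R\in I,\ \Theta^{\sigma_R}\in E)-\mathbb P(\sigma_R\in I)\,\mathbb P(\Theta^{\sigma_R}\in E)\to0.$$

*Proof.* Assume $\lambda R\le\delta$, and put
$$a(z)=\mathbb P\big(\rho(z,y)<RU_0\big),\qquad G_j=\prod_{l=0}^{j-1}(1-a\circ T^l),\qquad w_j=\mathcal L^jG_j.$$
The function $a$ equals $1$ on $B_R$, vanishes off $B_{\lambda R}$, and has Lipschitz constant at most $1/((\lambda-1)R)$. Also $G_j(x)=\mathbb P(\sigma_R\ge j\mid x)$.

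Let $e(x)=\mathbb P(E\cap\{\sigma_R=0\}\mid x)$, so that $0\le e\le a$. Then
$$\mathbb P(\sigma_R=j,\ \Theta^j\in E)=\int G_j\cdot(e\circ T^j)\,d\mu=\int w_j\,e\,d\mu .$$
It therefore suffices to show that
$$\eta:=\sum_{j\ge0}\int|w_j-w_j(y)|\,a\,d\mu\to0.\tag{8}$$
Indeed, the joint probability in the lemma is within $\eta$ of $b(I)c(E)$, where $b(I)=\sum_{j\in I}w_j(y)$ and $c(E)=\int e\,d\mu$. Applying this also with $I=\mathbb N_0$, with $E=\Omega$, and with both, shows that the difference in the lemma is $O(\eta)$.

Put $\varepsilon_0=\exp\kappa(\lambda R)-1$. For $i\ge1$, let $\varepsilon_i$ be the supremum of $|a(\psi z)-a(\psi y)|$ over $z\in B_{\lambda R}$ and over the branches $\psi$ of $T^i$ on $B_\delta$. Contraction gives $\varepsilon_i\le\lambda^{1-i}/(\lambda-1)$.

Moreover, for fixed $i\ge1$ we have $\varepsilon_i=0$ once $R$ is small. To see this, note that $\psi B_{\lambda R}\subset B(\psi y,R)$. If $\psi y=y$, then $a=1$ on this ball. For each of the finitely many other branches, $a=0$ on it when $R$ is small. By dominated convergence,
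$$\sum_{i\ge0}(i+1)\varepsilon_i\to0\qquad(R\to0).\tag{9}$$

Let $\varphi$ be a branch of $T^j$ on $B_\delta$, and let $z\in B_{\lambda R}$. By (4), and by telescoping the product $G_j$,
$$|p_j(\varphi z)-p_j(\varphi y)|\le\varepsilon_0\,p_j(\varphi z),\qquad |G_j(\varphi z)-G_j(\varphi y)|\le\sum_{i=1}^j\varepsilon_i\,G_{j-i}(\varphi z).$$
Combining these and summing over $\varphi$ gives
$$|w_j(z)-w_j(y)|\le(1+\varepsilon_0)\sum_{i=0}^j\varepsilon_i\,\mathcal L^jG_{j-i}(z).$$
Finally,
$$\int a\,\mathcal L^jG_{j-i}\,d\mu=\mathbb P(\sigma_R\ge j-i,\ j\text{ is an $R$-visit})\le\mathbb P(j-i\le\sigma_R\le j),$$
and the right side sums over $j\ge i$ to at most $i+1$. Thus $\eta\le(1+\varepsilon_0)\sum_i(i+1)\varepsilon_i$, and (8) follows from (9). ∎

*Proof of Theorem 4.* Suppose (1) fails. Step 1 of Proposition 2 used only ergodicity and $F(r)\to0$, so (2) holds for some $M$.

By (5), $F(\lambda^{-n})\ge(\min p_1)^n/K$. Hence, with $D=2/\min p_1$, we have $F(\lambda r)\le DF(r)$ for infinitely many $r=\lambda^{-n}$. Let $r\to0$ along these radii, and put
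$$N=M/F(r)\to\infty,\qquad Y_R=\min(\sigma_R/N,\,1)\quad(R\ge r).$$
By (2) and (7), with probability tending to $1$ we have $Y_R=\sigma_R/N$ for all $R\ge r$.

Pass to a subsequence along which $Y_r$ converges in law to some $Y$. Since $\mathbb P(\sigma_r=j)\le DM/N$, we have $\mathbb P(Y\in J)\le DM|J|$ for every open interval $J$. In particular $\mathbb EY>0$ and $\operatorname{Var}Y>0$.

Fix $m\ge1$. For each $r$, the function $R\mapsto\mathbb EY_R$ is nonincreasing and vanishes for $R>\operatorname{diam}X$. It is continuous because the $U_j$ have no atoms. So we can choose $R_1\ge\dots\ge R_m=r$ with
$$\mathbb EY_{R_k}=\frac km\,\mathbb EY_r .$$
For fixed $R$ we have $\mathbb EY_R\to0$ as $r\to0$, whereas $\mathbb EY_{R_1}\to\mathbb EY/m>0$. Hence $R_1\to0$.

Along a further subsequence, $(Y_{R_1},\dots,Y_{R_m})$ converges in law to some $(Z_1,\dots,Z_m)$, where $Z_m$ has the law of $Y$. Put $Z_0=0$ and $\xi_k=Z_k-Z_{k-1}$. Then $\xi_k\ge0$ and $\mathbb E\xi_k\le1/m$. For $k\ge2$,
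$$\sigma_{R_k}-\sigma_{R_{k-1}}=\sigma_{R_k}\circ\Theta^{\sigma_{R_{k-1}}},$$
so Lemma 5 shows that $\xi_k$ is independent of $Z_{k-1}$.

Variances and essential suprema both add for independent bounded summands. Therefore
$$\operatorname{Var}Y=\sum_{k=1}^m\operatorname{Var}\xi_k\le\sum_{k=1}^m\|\xi_k\|_\infty\,\mathbb E\xi_k\le\frac{\|Z_m\|_\infty}{m}\le\frac1m .$$
Since $m$ is arbitrary, this contradicts $\operatorname{Var}Y>0$. ∎
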